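\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
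\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of well-posedness for the periodic INLS]
{A short proof of local well-posedness for the periodic intermediate nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto, Forlano, and Laurens proved that the intermediate nonlinear Schr\"odinger equation is locally well-posed in $H^s(\T)$ for $s\geq\frac12$, with unconditional uniqueness for $s>\frac{17}{20}$. We give a short proof of their theorem, which also extends the unconditional uniqueness to all $s>\frac12$. One normal form reduction controls the negative frequencies of a solution. A symmetry of the equation, made of the gauge transform and a reflection, transfers this control to the positive frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

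\subsection{The intermediate nonlinear Schr\"odinger equation}

This paper concerns the intermediate nonlinear Schr\"odinger equation (INLS) on the circle $\T=\R/2\pi\Z$:
\begin{equation}\label{INLS}
\left\{
\begin{aligned}
&\dt u+i\dx^2u=\be u(1+i\mathcal T_h)\dx(|u|^2)+i\g|u|^2u,\\
&u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}
The unknown $u$ is complex-valued, $\be,\g\in\R$, and $0<h\leq\infty$. The operator $\mathcal T_h$ annihilates constants and has symbol $-i\coth(h\xi)$ for $\xi\neq0$, with $\mathcal T_\infty$ the Hilbert transform. Pelinovsky \cite{Pel} and Pelinovsky--Grimshaw \cite{PG} derived \eqref{INLS} to describe packets of internal waves in a fluid of depth $h$. The case $h=\infty$, $\g=0$ is the continuum Calogero--Moser equation (CCM).

Let $\PP_+$, $\PP_-$, and $\PP_0$ be the projections onto positive, negative, and zero frequencies, and put $L=\dt+i\dx^2$. Then \eqref{INLS} reads
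\begin{equation}\label{INLS2}
Lu=\NN(u):=2\be u\PP_+\dx(|u|^2)+iu\QQ_h(|u|^2),
\end{equation}
where $\QQ_h$ has symbol $\g+2\be|\xi|/(e^{2h|\xi|}-1)$ for $\xi\neq0$, and $\g$ at $\xi=0$. We will use only that this symbol is real, even, and bounded by $|\g|+|\be|/h$.

On the line, de Moura--Pilod \cite{dMP} used a gauge transform to solve \eqref{INLS} locally in $H^s$ for $s>\frac12$. Chapouto--Forlano--Laurens reached $s>\frac14$ in \cite{CFL1} and $s>0$ in \cite{CFL3}, and Hadama \cite{Had} treated small data in $L^2$. The last three works rely on bilinear smoothing estimates that fail on $\T$. For CCM in the Hardy space, integrability gives well-posedness at the $L^2$ level on both the circle \cite{Bad} and the line \cite{KLV}, under a mass restriction in the focusing case. For general periodic data, Chapouto--Forlano--Laurens \cite{CFL2} proved local well-posedness in $H^s(\T)$ for $s\geq\frac12$. Our purpose is to give a simpler proof of that theorem.

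\subsection{Main result}

Write $F[f]$ for the mean-zero primitive of $|f|^2-\PP_0(|f|^2)$, and $\PP_{\pm,\mathrm{hi}}$ for the projection onto the frequencies $\pm\xi\geq2$. The spaces $X^{s,b}_I$ are recalled in Subsection~\ref{SEC:spaces}.

\begin{theorem}\label{THM:LWP}
Let $s\geq\frac12$, $0<h\leq\infty$, and $\be,\g\in\R$. For each $r>0$ there is $T=T(r,h)>0$, which can be taken independent of $h\in[1,\infty]$, such that the following hold on $I=[-T,T]$.

\smallskip\noindent
\textup{(a)} For every $u_0\in H^s(\T)$ with $\|u_0\|_{H^s}\leq r$, problem \eqref{INLS} has a solution
\[
u\in Z^s_I:=C_IH^s\cap L^4_IW^{s,4}\cap X^{s-1,1}_I,
\]
and $u_0\mapsto u$ is continuous from this ball of $H^s(\T)$ into $Z^s_I$.

\smallskip\noindent
\textup{(b)} For an absolute constant $b>\frac12$, the space $X^{s,b}_I$ contains
\[
\wt v(t,x):=\PP_{+,\mathrm{hi}}[e^{i\be F[u]}u]\big(t,x-2\be\PP_0(|u_0|^2)t\big)
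\qquad\text{and}\qquad w:=\PP_{-,\mathrm{hi}}u.
\]

\noindent
\textup{(c)} Let $I'\subset I$ be an interval containing $0$. Any solution of \eqref{INLS} on $I'$ that belongs to $L^\infty_{I'}H^{\frac12}\cap L^{10}_{I'}W^{\frac12,p}$ for some $p>2$ coincides with $u$. In particular, $u$ is unique in
\[
L^\infty_{I'}H^{\frac12}\cap L^4_{I'}W^{\frac12,4},
\qquad\text{and in}\quad L^\infty_{I'}H^s\quad\text{if }s>\tfrac12.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{CFL2}. Parts (a) and (b) are as stated there, while (c) is stronger. In \cite{CFL2}, uniqueness is proved in three classes: in $L^\infty H^{\frac12}\cap L^4W^{\frac12,4}$ under the extra assumption $\wt v,w\in X^{\frac12,\frac12+}$, in $L^\infty H^s\cap L^4W^{s,4}$ for $s>\frac35$, and in $L^\infty H^s$ for $s>\frac{17}{20}$. The range $s>\frac12$ is the one identified in that paper as ideal for unconditional uniqueness, since the $H^{\frac12}$-norm alone does not control the nonlinearity; see \cite[Remark 1.7]{CFL2}. We do not revisit the results of \cite{CFL2} on global existence or on the limit $h\to\infty$.

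\subsection{On the proof of Theorem~\ref{THM:LWP}}

The argument in \cite{CFL2} adapts the scheme of Molinet--Pilod \cite{MP} to four coupled unknowns. It uses trilinear $X^{s,b}$ estimates, a nonlinear smoothing estimate to compare solutions of different masses, and further trilinear estimates for uniqueness. The proof below needs none of these. It has three steps.

\smallskip
\emph{Negative frequencies.} In the term $\PP_-[u\PP_+\dx(|u|^2)]$, the resonance function is $2k\ell$, where $k$ is the frequency on which the derivative falls. One normal form reduction therefore cancels the derivative and leaves the symbol $1/\ell$. Either all four frequencies are negative, and the Cauchy--Schwarz inequality suffices, or $\ell$ is the sum of the moduli of two frequencies, and $1/\ell$ is an integral of Poisson multipliers. These estimates are made at a fixed time.

\smallskip
\emph{Positive frequencies.} The gauge transform, followed by a reflection in a moving frame, sends a solution $u$ to another solution $u^*$ of the \emph{same} equation. Up to a smoother term, $u$ can be recovered from $\PP_-u$ and $\PP_-u^*$. Applying the first step to $u$ and to $u^*$, we get a Lipschitz estimate for any two solutions of equal mass.

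\smallskip
\emph{Consequences of the Lipschitz estimate.} This estimate holds directly for rough solutions, so it gives uniqueness. Comparing $u$ with $-u$ gives the a priori bound. Comparing $u$ with its translates gives persistence of regularity and compactness, and from these we obtain existence and continuous dependence. We never estimate the difference of two solutions with different masses. The $X^{s,b}$ regularity is read off from the normal form at the end.

\smallskip
Several ingredients come from earlier work. The gauge transform goes back to Hayashi--Ozawa \cite{HO}, Tao \cite{Tao}, and \cite{dMP}; the mass-dependent translation on $\T$ appears in Herr \cite{Herr}. The equation for $e^{i\be F[u]}u$ and a version of the recovery formula are in \cite{CFL2}. So are the Lipschitz dependence at fixed mass and the idea of gaining smallness by comparing the gauge factor with its initial value. For CCM on the line, our symmetry corresponds to the reflection invariance of the gauged equation studied in \cite{GL,KKK}. The normal form method \cite{Sha} was applied to unconditional uniqueness in \cite{BIT,GKO}, and combined with gauge transforms in \cite{Kis1,Kis2,MoP}. Obtaining compactness from a Lipschitz estimate and translation invariance is a classical device for conservation laws \cite{Kru}. What we add is the fixed-time estimate of Proposition~\ref{PROP:tri} and the reduction of the whole theorem to it.

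\subsection{Organization of the paper}

Section~\ref{SEC:prelim} contains notation and product estimates. The symmetry and the recovery formula are derived in Section~\ref{SEC:gauge}, and the normal form in Section~\ref{SEC:tri}. Section~\ref{SEC:LWP} proves the Lipschitz estimate and deduces Theorem~\ref{THM:LWP}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notation}

We give $\T$ its normalized measure, so that $\ft f(\xi)=\int_\T fe^{-ix\xi}$. We set $\|f\|_{W^{\s,q}}=\|\jb{\dx}^\s f\|_{L^q}$ and write $\Pi_n$ for the projection onto $|\xi|\leq n$. By the theorem of M.~Riesz, $\PP_\pm$ and $\Pi_n$ are uniformly bounded on $W^{\s,q}$ for $1<q<\infty$, and $\Pi_n\to\mathrm{Id}$ strongly there.

Fix $s\geq\frac12$ and $2<p\leq\frac52$, and put
\[
\eps=\tfrac12\big(\tfrac12-\tfrac1p\big),\qquad \dl=\tfrac\eps8.
\]
We will place solutions in $A$ and the nonlinearity in $V$, where
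\[
A=W^{s,p}(\T),\qquad \|f\|_V=\|f\|_{H^{s-1}}+\|\PP_-f\|_{H^{s-1+\eps}}.
\]
Constants may depend on $s$, $p$, $\be$, and an upper bound for $|\g|+|\be|/h$. In particular, they are all uniform in $h\geq1$. Multilinear means multilinear over $\R$. Multilinear estimates are proved for trigonometric polynomials, and the maps are then extended by continuity.

\subsection{Product estimates}

We use the fractional Leibniz rule on $\T$ \cite{BOZ}: if $\s>0$, $1<q<\infty$, $1<p_j,q_j\leq\infty$, and $\frac1q=\frac1{p_j}+\frac1{q_j}$ for $j=1,2$, then
\begin{equation}\label{leib}
\|fg\|_{W^{\s,q}}\les\|f\|_{W^{\s,p_1}}\|g\|_{L^{q_1}}+\|f\|_{L^{p_2}}\|g\|_{W^{\s,q_2}}.
\end{equation}
In particular, $W^{\s,q}$ is an algebra when $\s q>1$. This applies to each of the spaces $H^{s+\frac14}\subset W^{s,4}\subset A$.

\begin{lemma}\label{LEM:prod}
Let $|\s|\leq s$, and let $a_1,a_2\geq0$ satisfy $a_1+a_2<a\leq\frac12$. Then
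\begin{align}
\|fg\|_{H^\s}&\les\|f\|_A\|g\|_{H^\s},\label{mult}\\
\|\PP_-(f\PP_+g)\|_{H^{s-1+\eps}}&\les\|f\|_A\|g\|_{H^{-\frac12}},\label{hankel}\\
\|fg\|_{H^{s-a}}&\les\|f\|_{H^{s-a_1}}\|g\|_{H^{s-a_2}}.\label{sob}
\end{align}
\end{lemma}

Estimates like \eqref{hankel} are familiar from the Benjamin--Ono equation; compare \cite{MP}.

\begin{proof}
Define $q<\infty$ by $\frac1p+\frac1q=\frac12$. Since $H^s\subset L^q$ and $A\subset L^\infty$, the rule \eqref{leib} gives \eqref{mult} for $\s=s$. Duality and interpolation give the other values of $\s$.

For \eqref{hankel}, let $N\geq1$ be dyadic, and let $\phi$ have frequencies in $(-2N,-N]$ and $\|\phi\|_{L^2}=1$. Only $f_N=f-\Pi_Nf$ contributes to $\int\cj\phi f\PP_+g$. For $\s\in\{0,\frac12\}$, Bernstein's inequalities give $\|f_N\|_{W^{\s,p}}\les N^{\s-s}\|f\|_A$ and $\|\phi\|_{W^{\s,q}}\les N^{\s+\frac1p}$. Hence, by \eqref{leib},
\[
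\Big|\int_\T\cj\phi f\PP_+g\Big|\leq\|\cj\phi f_N\|_{H^{\frac12}}\|g\|_{H^{-\frac12}}
\les N^{1-s-2\eps}\|f\|_A\|g\|_{H^{-\frac12}}.
\]
Take the supremum over $\phi$, multiply by $N^{s-1+\eps}$, and sum over $N$.

For \eqref{sob}, by symmetry we may restrict the frequencies $\xi_1$ of $f$ and $\xi_2$ of $g$ to $|\xi_2|\leq|\xi_1|$. Then $\jb{\xi_1+\xi_2}^{s-a}\les\jb{\xi_1}^{s-a_1}\jb{\xi_2}^{a_1-a}$. Moreover $\|\jb{\xi}^{a_1-a}\ft g\|_{\ell^1}\les\|g\|_{H^{s-a_2}}$, because $s+a-a_1-a_2>\frac12$. Young's inequality concludes the proof.
\end{proof}

By \eqref{mult} and \eqref{hankel}, we have
\begin{equation}\label{Nbd}
\|f\QQ_h(|f|^2)\|_{H^s}+\|\NN(f)\|_V\les\|f\|_A^3.
\end{equation}
The same bounds hold for the underlying trilinear maps, so they also give difference estimates.

\section{The gauge transform and properties of solutions}\label{SEC:gauge}

\subsection{Function spaces}\label{SEC:spaces}

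From now on, $I$ is a compact interval with $0\in I$ and $0<|I|\leq1$. We work in
\[
S_I=L^\infty_IH^s\cap L^{10}_IA\qquad\text{and}\qquad Y_I=C_IH^s\cap L^4_IW^{s,4},
\]
each with the sum of the two norms. H\"older's inequality gives
\begin{equation}\label{YS}
\|f\|_{L^{10}_IW^{s,\frac52}}\leq\|f\|_{L^\infty_IH^s}^{\frac35}\|f\|_{L^4_IW^{s,4}}^{\frac25},
\qquad\text{and so}\qquad\|f\|_{S_I}\les\|f\|_{Y_I}.
\end{equation}
Our only dispersive estimate is Zygmund's inequality $\|e^{-it\dx^2}f\|_{L^4([-1,1]\times\T)}\les\|f\|_{L^2}$; see \cite{Zyg,Bou}. With Duhamel's formula and Minkowski's inequality, it yields
\begin{equation}\label{strich}
\|z\|_{Y_I}\les\|z(0)\|_{H^s}+\|Lz\|_{L^1_IH^s},
\end{equation}
uniformly in $I$.

A \emph{solution} on $I$ is a function $u\in S_I$ that satisfies \eqref{INLS2} in the sense of distributions. By \eqref{Nbd}, a solution has $Lu\in L^{10/3}_IV$, so its Fourier coefficients belong to $H^1(I)$. After a modification on a null set of times, $u\in C_IH^\s$ for all $\s<s$, and $\|u(t)\|_{H^s}\leq\|u\|_{S_I}$ for every $t\in I$. The same is true of a difference of solutions.

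Bourgain's spaces \cite{Bou} are needed only at the end of the proof. They are defined by
\[
\|f\|_{X^{\s,b}}=\|\jb{\xi}^\s\jb{\tau-\xi^2}^b\mathcal F_{t,x}f\|_{L^2_\tau\ell^2_\xi}
\sim\|e^{it\dx^2}f\|_{H^b_tH^\s_x},
\]
and $X^{\s,b}_I$ is the space of restrictions to $I$. Reflecting $e^{it\dx^2}f$ across the endpoints of $I$ and cutting off smoothly defines an extension $\mathcal Ef$ of $f$ such that, for every $\s$,
\begin{equation}\label{ext}
\|\mathcal Ef\|_{X^{\s,0}}\les_I\|f\|_{L^2_IH^\s},\qquad
\|\mathcal Ef\|_{X^{\s,1}}\les_I\|f\|_{L^2_IH^\s}+\|Lf\|_{L^2_IH^\s}.
\end{equation}

\subsection{Gauge transform}

For a function $f$ on $\T$, set
\[
G(f)=e^{i\be F[f]},\qquad K(f)=\PP_0f-\cj{G(f)}\,[\PP_+,G(f)]f.
\]
Expanding the commutator and using $|G(f)|=1$, we find
\begin{equation}\label{rec0}
f=\PP_-f+\cj{G(f)}\,\PP_+\big(G(f)f\big)+K(f).
\end{equation}

\begin{lemma}\label{LEM:GK}
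The maps $F,G:H^{s-\dl}\to H^{s+\frac12}$ and $K:H^{s-\dl}\to H^{s+\frac14}$ are Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
For $F$, use \eqref{sob} with $a=\frac12$. The claim for $G$ follows because $H^{s+\frac12}$ is a Banach algebra. Next, $[\PP_+,g]f$ has Fourier coefficients
\[
\sum_{\xi'}(\mathbf 1_{\xi>0}-\mathbf 1_{\xi'>0})\,\ft g(\xi-\xi')\ft f(\xi'),
\]
and $|\xi-\xi'|=|\xi|+|\xi'|$ in every nonzero term. By Young's inequality,
\[
\|[\PP_+,g]f\|_{H^{s+\frac14}}\les\|g\|_{H^{s+\frac12}}\|\jb{\xi}^{-\frac14}\ft f\|_{\ell^1}
\les\|g\|_{H^{s+\frac12}}\|f\|_{H^{s-\dl}}.
\]
Since $H^{s+\frac14}$ is an algebra, this proves the claim for $K$.
\end{proof}

Given a solution $u$, define its density, mass, and flux by
\[
\rho=|u|^2,\qquad\mu=\PP_0\rho,\qquad\Phi=2\Im(\cj u\dx u)+\be\rho^2,
\]
and put
\begin{equation}\label{theta}
\Theta=\be F[u]+\theta,\qquad\theta(t)=\int_0^t\big(\be\PP_0\Phi-\be^2\mu^2\big)\,dt'.
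\end{equation}
We have $\PP_0\Phi=2\sum_\xi\xi|\ft u(\xi)|^2+\be\|u\|_{L^4}^4$. Thus the integrand in \eqref{theta}, as a function of $u(t')$, is Lipschitz on bounded subsets of $H^{\frac12}$.

\begin{lemma}[Symmetry]\label{LEM:sym}
Let $u$ be a solution on $I$. Then $\mu$ is constant, and
\[
u^*:=\J_\mu(e^{i\Theta}u),\qquad\text{where}\quad\J_\mu f(t,x):=f(t,-x-2\be\mu t),
\]
is also a solution on $I$. Moreover,
\begin{equation}\label{rec}
u=\PP_-u+e^{-i\Theta}\J_\mu\PP_-u^*+K(u).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mult}, elements of $H^{s-1}$ can be multiplied by elements of the algebra $A$. Associativity and the Leibniz rule in $x$ extend to these products by density.

The identity
\[
\dt|u|^2=2\dx\Im(\cj u\dx u)+2\Re(\cj uLu)
\]
holds with $\Pi_nu$ in place of $u$. It passes to the limit, since $\Pi_nu\to u$ in $L^{10}_IA$ and $L\Pi_nu\to Lu$ in $L^{10/3}_IH^{s-1}$. As $\QQ_h\rho$ is real and $2\Re\PP_+\dx\rho=\dx\rho$, we have $2\Re(\cj u\NN(u))=\be\dx(\rho^2)$. Hence $\dt\rho=\dx\Phi$. It follows that $\mu$ is constant and that
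\[
\dx\Theta=\be(\rho-\mu)\in L^5_IA,\qquad
\dt\Theta=\be\Phi-\be^2\mu^2\in L^{5/2}_IH^{s-1}.
\]
Also $\Theta\in C_IH^{s+\frac12}$ by Lemma~\ref{LEM:GK}. Therefore $y=e^{i\Theta}u$ belongs to $S_I$ and satisfies
\[
Ly=e^{i\Theta}\big\{Lu+i(\dt\Theta)u-2(\dx\Theta)\dx u-(\dx^2\Theta)u-i(\dx\Theta)^2u\big\}.
\]
Indeed, this holds for the pair $(\Pi_n\Theta,\Pi_nu)$, and each term on the right converges in $L^1_IH^{s-1}$ by \eqref{mult} and the regularity just listed.

Since $i\Phi=2\cj u\dx u-\dx\rho+i\be\rho^2$, the expression in braces equals
\[
\NN(u)-2\be u\dx\rho+2\be\mu\big(\dx u+i(\dx\Theta)u\big).
\]
As $|y|^2=\rho$, we obtain
\[
Ly-2\be\mu\dx y=-2\be y\PP_-\dx(|y|^2)+iy\QQ_h(|y|^2).
\]
The translation in $\J_\mu$ removes the transport term. The reflection turns $-\PP_-\dx$ into $\PP_+\dx$ and commutes with $\QQ_h$. Thus $Lu^*=\NN(u^*)$. Finally, $\J_\mu$ is an involution, so $\PP_+y=\J_\mu\PP_-u^*$, and \eqref{rec} follows from \eqref{rec0}.
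\end{proof}

\section{Trilinear estimates}\label{SEC:tri}

For frequencies with $\xi=\xi_1-\xi_2+\xi_3$, put
\[
k=\xi_3-\xi_2=\xi-\xi_1,\qquad\ell=\xi_3-\xi=\xi_2-\xi_1.
\]
Then
\begin{equation}\label{phase}
\xi_1^2-\xi_2^2+\xi_3^2-\xi^2=2k\ell.
\end{equation}
To a symbol $\kappa$ we associate the trilinear operator $\M_\kappa$ whose output has Fourier coefficients
\[
\mathcal F\{\M_\kappa(f_1,f_2,f_3)\}(\xi)=\mathbf 1_{\xi<0}
\sum_{\substack{\xi_1-\xi_2+\xi_3=\xi\\k>0}}\kappa\,\ft f_1(\xi_1)\cj{\ft f_2(\xi_2)}\ft f_3(\xi_3).
\]
For example, $\M_1=\PP_-[f_1\PP_+(\cj{f_2}f_3)]$ and $\M_{ik}=\PP_-[f_1\PP_+\dx(\cj{f_2}f_3)]$. Let $B$ be the operator with symbol $\ell^{-1}\mathbf 1_{\ell\neq0}$, and let $D$ be the one with symbol $ik\mathbf 1_{\ell=0}$.

\begin{proposition}\label{PROP:tri}
We have
\begin{align}
\|D(f_1,f_2,f_3)\|_{H^s}&\leq\|f_1\|_{H^{\frac12}}\|f_2\|_{H^{\frac12}}\|f_3\|_{H^s},\label{D}\\
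\|B(f_1,f_2,f_3)\|_{H^{s+1-4\dl}}&\les\prod_{j=1}^3\|f_j\|_{H^{s-\dl}},\label{B1}\\
\|B(f_1,f_2,f_3)\|_{H^s}&\les\|f_j\|_V\prod_{j'\neq j}\|f_{j'}\|_A,\qquad j=1,2,3.\label{B2}
\end{align}
\end{proposition}

\begin{proof}
If $\ell=0$, then $\xi_3=\xi$, $\xi_2=\xi_1$, and $0<k<|\xi_1|$. So \eqref{D} follows from the Cauchy--Schwarz inequality in $\xi_1$. For the other two bounds, write $B=B_++B_-$ according to whether $\xi_3\geq0$ or $\xi_3<0$.

\medskip\noindent
\textbf{Case 1: $\xi_3\geq0$.} Here $\ell=|\xi|+|\xi_3|$, and so
\begin{equation}\label{poisson}
B_+(f_1,f_2,f_3)=\int_0^\infty e^{-\lambda|\dx|}\M_1\big(f_1,f_2,e^{-\lambda|\dx|}(\PP_0+\PP_+)f_3\big)\,d\lambda.
\end{equation}
The operator acting on $f_3$ is bounded on $H^{s-\dl}$, $A$, and $V$, uniformly in $\lambda$, because the Poisson kernel is a probability density. On negative frequencies, $e^{-\lambda|\dx|}$ maps $H^\s$ to $H^{\s+a}$ with norm $O(\lambda^{-a}e^{-\lambda/2})$, which is integrable for $0\leq a<1$. Taking $a=1-\frac\dl2$ for \eqref{B1} and $a=1-\eps$ for \eqref{B2}, we are left to check that
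\begin{align*}
\|\M_1(f_1,f_2,f_3)\|_{H^{s-\frac72\dl}}&\les\prod_{j=1}^3\|f_j\|_{H^{s-\dl}},\\
\|\M_1(f_1,f_2,f_3)\|_{H^{s-1+\eps}}&\les\|f_j\|_V\prod_{j'\neq j}\|f_{j'}\|_A.
\end{align*}
The first bound follows from two applications of \eqref{sob}. For the second with $j=1$, note that only $\PP_-f_1\in H^{s-1+\eps}$ contributes and that $\PP_+(\cj{f_2}f_3)\in A$, so \eqref{mult} applies. For $j=2,3$, estimate \eqref{mult} places $\cj{f_2}f_3$ in $H^{s-1}\subset H^{-\frac12}$, and \eqref{hankel} applies.

\medskip\noindent
\textbf{Case 2: $\xi_3<0$.} Now all four frequencies are negative. We show that
\begin{equation}\label{Bminus}
\|B_-(f_1,f_2,f_3)\|_{H^{s+a_0}}\les\prod_{j=1}^3\|\PP_-f_j\|_{H^{s-a_j}}
\end{equation}
whenever $a_0,\dots,a_3\geq0$ and $a_0+\dots+a_3=1-2\eta$ with $\eta>0$. This gives \eqref{B1} with $(a_0,\dots,a_3)=(1-4\dl,\dl,\dl,\dl)$. It gives \eqref{B2} with $a_j=1-\eps$ and the other three exponents zero.

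Put $n=|\xi|$ and $n_j=|\xi_j|$, so that
\[
n_1=n+k=n_2+\ell,\qquad n_2=n_3+k,\qquad n=n_3+\ell.
\]
The number $n_*=\max(n_1,n_2)$ bounds $n$, $n_3$, and $|\ell|$. Since $n\leq n_1$ and $s\geq\frac12$, the weight in the dual form of \eqref{Bminus} satisfies
\[
W:=\frac{n^{s+a_0}}{|\ell|\,n_1^{s-a_1}n_2^{s-a_2}n_3^{s-a_3}}
\leq n_*^{-2\eta}\bigg(\frac{n_*^2\,n}{\ell^2n_1n_2n_3}\bigg)^{\frac12}.
\]
Furthermore,
\[
\frac{n_*^2\,n}{\ell^2n_1n_2n_3}\leq\Big(\frac1{|\ell|}+\frac1{n_2}\Big)\Big(\frac1{|\ell|}+\frac1{n_3}\Big).
\]
If $\ell>0$, then $n_*=n_1$ and this is an equality. If $\ell<0$, then $n_*=n_2$ and $nn_2-n_1n_3=k\ell<0$, so the left side is at most $\ell^{-2}$. Define $\omega\in\ell^2(\Z)$ by $\omega(\nu)=|\nu|^{-\frac12-\eta}$ and $\omega(0)=0$. We have shown that
\[
W\leq\big(\omega(\ell)+\omega(n_2)\big)\big(\omega(\ell)+\omega(n_3)\big).
\]
By duality, \eqref{Bminus} now reduces to a uniform bound for
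\[
\sum_\ell\bigg[\sum_{n_2}\big(\omega(\ell)+\omega(n_2)\big)c_2(n_2)c_1(n_2+\ell)\bigg]
\bigg[\sum_{n_3}\big(\omega(\ell)+\omega(n_3)\big)c_3(n_3)c_0(n_3+\ell)\bigg]
\]
over nonnegative unit vectors $c_0,\dots,c_3\in\ell^2(\Z)$. Each bracket is square-summable in $\ell$, with norm at most $2\|\omega\|_{\ell^2}$. For the part containing $\omega(\ell)$, this is the Cauchy--Schwarz inequality. For the other part, it is Young's inequality together with $\|\omega c_j\|_{\ell^1}\leq\|\omega\|_{\ell^2}$. The sum is therefore at most $4\|\omega\|_{\ell^2}^2$.
\end{proof}

\begin{corollary}[Normal form]\label{COR:NF}
If $u$ is a solution on $I$, then
\begin{equation}\label{NF}
\PP_-u=z+\be B(u,u,u),\qquad Lz=\RR(u),
\end{equation}
where $\RR$ is the sum of a bounded trilinear and a bounded quintilinear map from $A$ to $H^s$, evaluated on the diagonal. In particular, $\RR(u)\in L^2_IH^s$.
\end{corollary}

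\begin{proof}
By \eqref{phase},
\[
LB(u,u,u)=2(\M_{ik}-D)(u,u,u)+B(Lu,u,u)+B(u,Lu,u)+B(u,u,Lu).
\]
To justify this, apply it to $\Pi_nu$, for which all sums are finite. Then let $n\to\infty$, using Lemma~\ref{LEM:prod}, Proposition~\ref{PROP:tri}, and the convergences $\Pi_nu\to u$ in $L^{10}_IA$ and $L\Pi_nu\to Lu$ in $L^{10/3}_IV$. On the other hand, $L\PP_-u=2\be\M_{ik}(u,u,u)+i\PP_-[u\QQ_h(|u|^2)]$. Thus \eqref{NF} holds with
\begin{align*}
\RR(u)={}&2\be D(u,u,u)+i\PP_-[u\QQ_h(|u|^2)]\\
&-\be\big\{B(\NN(u),u,u)+B(u,\NN(u),u)+B(u,u,\NN(u))\big\}.
\end{align*}
The bounds on $\RR$ follow from \eqref{Nbd}, \eqref{D}, and \eqref{B2}.
\end{proof}

\section{Well-posedness}\label{SEC:LWP}

\subsection{Difference estimates}

In the next statement, it matters that $C_0$ does not depend on $R$.

\begin{proposition}\label{PROP:lip}
For $r,R>0$, there are $C_0(r)\geq1$ and $T_0(r,R)\in(0,1]$ with the following property. Let $|I|\leq T_0(r,R)$, and let $u_1,u_2$ be solutions on $I$ with the same mass, such that $\|u_j(0)\|_{H^s}\leq r$ and $\|u_j\|_{S_I}\leq R$. Then $u_1,u_2\in Y_I$ and
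\begin{equation}\label{lip}
\|u_1-u_2\|_{Y_I}+\|u_1-u_2\|_{S_I}\leq C_0(r)\|u_1(0)-u_2(0)\|_{H^s}.
\end{equation}
\end{proposition}

\begin{proof}
Put $d_0=\|u_1(0)-u_2(0)\|_{H^s}$ and $d=\|u_1-u_2\|_{S_I}$, so that $d_0\leq d<\infty$. Below, $C$ denotes constants that may depend on $r$ but not on $R$ or $I$. We write $o(1)$ for quantities that depend on $r$, $R$, and $|I|$, and tend to zero with $|I|$.

Call an expression $\Gamma(u)$ \emph{controlled} in a normed space if $\Gamma(u_1)$ and $\Gamma(u_2)$ belong to that space and, once $|I|$ is small in terms of $r$ and $R$,
\[
\|\Gamma(u_1)\|+\|\Gamma(u_2)\|\leq C,\qquad\|\Gamma(u_1)-\Gamma(u_2)\|\leq Cd_0+o(1)d.
\]
This property is preserved by sums, by bounded multilinear maps, and by maps that are Lipschitz on bounded sets. It suffices to prove that $u$ is controlled in $Y_I$. Indeed, \eqref{YS} then allows us to absorb the term $o(1)d$, which gives \eqref{lip}.

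\smallskip\noindent
\textbf{Step 1:} \emph{$u$ is controlled in $C_IH^{s-\dl}$.} Let $g$ be $u_1$, $u_2$, or $u_1-u_2$. By \eqref{Nbd} and H\"older's inequality in time, $\|Lg\|_{L^1_IH^{s-1}}\les|I|^{\frac12}R^2\|g\|_{S_I}$. So $g(t)-e^{-it\dx^2}g(0)$ is bounded by $o(1)\|g\|_{S_I}$ in $H^{s-1}$, and it is bounded by $2\|g\|_{S_I}$ in $H^s$. By interpolation,
\[
\|g\|_{C_IH^{s-\dl}}\leq\|g(0)\|_{H^s}+o(1)\|g\|_{S_I}.
\]

\smallskip\noindent
\textbf{Step 2:} \emph{$\PP_-u$ is controlled in $Y_I$.} We use the decomposition \eqref{NF}. By Step 1 and \eqref{B1}, $B(u,u,u)$ is controlled in $C_IH^{s+\frac14}\subset Y_I$. In particular, $z(0)$ is controlled in $H^s$. By Corollary~\ref{COR:NF} and H\"older's inequality in time,
\[
\|\RR(u_j)\|_{L^1_IH^s}\leq o(1),\qquad
\|\RR(u_1)-\RR(u_2)\|_{L^1_IH^s}\les|I|^{\frac12}(R^2+R^4)d.
\]
Hence $z$ is controlled in $Y_I$ by \eqref{strich}.

\smallskip\noindent
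\textbf{Step 3:} \emph{$\PP_-u^*$ is controlled in $Y_I$.} By \eqref{theta}, the phases of the two solutions satisfy $|\theta_j|\leq o(1)$ and $|\theta_1-\theta_2|\leq o(1)d$ on $I$. With Step 1 and Lemma~\ref{LEM:GK}, this shows that $e^{\pm i\Theta}$ is controlled in $C_IH^{s+\frac12}$. This space acts boundedly on $S_I$ and $Y_I$ by multiplication. Because the masses agree, the same isometry $\J_\mu$ defines $u_1^*$ and $u_2^*$. Consequently,
\[
\|u_j^*\|_{S_I}\leq CR,\qquad\|u_1^*-u_2^*\|_{S_I}\leq C(1+R)d.
\]
The function $u_j^*(0)$ is the reflection of $G(u_j(0))u_j(0)$, so Lemma~\ref{LEM:GK} also gives
\[
\|u_j^*(0)\|_{H^s}\leq C,\qquad\|u_1^*(0)-u_2^*(0)\|_{H^s}\leq Cd_0.
\]
By Lemma~\ref{LEM:sym}, we may apply Steps 1 and 2 to the pair $u_1^*,u_2^*$. In view of the last two displays, this proves the claim.

\smallskip
Finally, $K(u)$ is controlled in $C_IH^{s+\frac14}\subset Y_I$ by Step 1 and Lemma~\ref{LEM:GK}. Thus all three terms on the right of \eqref{rec} are controlled in $Y_I$.
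\end{proof}

\subsection{A priori bounds}

For $r>0$, put $R(r)=2rC_0(r)$ and $T_s(r)=T_0(r,R(r))$. Let $\tau_a$ denote translation by $a$ in space.

\begin{corollary}\label{COR:ap}
Let $u\in C_IH^s$ be a solution with $\|u(0)\|_{H^s}\leq r$ and $|I|\leq T_s(r)$. Then
\begin{align}
\|u\|_{S_I}&\leq R(r),\label{ap1}\\
\|\tau_au-u\|_{Y_I}&\leq C_0(r)\|\tau_au(0)-u(0)\|_{H^s}\qquad\text{for all }a,\label{ap2}\\
\sup_{t\in I}\|\dx u(t)\|_{H^s}&\leq C_0(r)\|\dx u(0)\|_{H^s}.\label{ap3}
\end{align}
\end{corollary}

\begin{proof}
Both $-u$ and $\tau_au$ are solutions with the same mass and norms as $u$. The function $\lambda\mapsto\|u\|_{S_{\lambda I}}$ is continuous on $(0,1]$, and its limit at $0$ is at most $r\leq\frac12R(r)$. Whenever it is at most $R(r)$, estimate \eqref{lip} for the pair $(u,-u)$ shows that it is at most $\frac12R(r)$. This proves \eqref{ap1}. Now \eqref{lip} for the pair $(\tau_au,u)$ gives \eqref{ap2}. Dividing by $|a|$ and letting $a\to0$, with Fatou's lemma on the Fourier side, gives \eqref{ap3}.
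\end{proof}

We also need solutions for smooth data. We construct them with a modified energy; see \cite{ABIK} for this method applied to INLS on the line.

\begin{lemma}\label{LEM:smooth}
Let $u_0$ be smooth with $\|u_0\|_{H^s}\leq r$, and let $T=\frac12T_s(r)$. Then there is a solution $u\in C([-T,T];H^{s+\frac12})$ with $u(0)=u_0$.
\end{lemma}

\begin{proof}
Fix an integer $m\geq\max(3,s+1)$ and put $E(u)=\|u\|_{L^2}^2+\|\dx^mu\|_{L^2}^2$. We first show that, for $\Lambda\geq1$, any $u_0\in H^m$ with $E(u_0)\leq\Lambda$ has a solution that is bounded in $H^m$ for a time depending only on $\Lambda$.

Let $u=\Pi_nu$ solve the ordinary differential equation $Lu=\Pi_n\NN(u)$, $u(0)=\Pi_nu_0$. Consider the times at which $E(u)\leq3\Lambda$. The $O(\cdot)$ bounds below depend on $\Lambda$ and $m$ but not on $n$. Put $f=\dx^mu$ and $g=\cj uf$, so that $g=O_{L^2}(1)$. By the Leibniz rule,
\[
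\dx^m\NN(u)=2\be u\PP_+\dx(g+\cj g)+O_{L^2}(1),\qquad
Lg=\cj uLf+2i\dx\cj u\,\dx f+fL\cj u=O_{H^{-1}}(1).
\]
For the second bound, we used that $Lf$ and $\dx f$ are bounded in $H^{-1}$, while $\cj u$, $\dx\cj u$, and $L\cj u$ are bounded in $H^1$. Since $\int\cj g\,\PP_+\dx g$ is purely imaginary,
\[
\frac d{dt}E(u)=-4\be\Re\sum_{k>0}ik\,\ft g(k)\ft g(-k)+O(1).
\]
For an integer $k_0\geq1$, define the correction
\[
E_1=2\be\Re\sum_{k>k_0}k^{-1}\ft g(k)\ft g(-k)=O(k_0^{-1}).
\]
From $\dt\ft g(k)=ik^2\ft g(k)+\ft{Lg}(k)$, we get $\frac d{dt}(E+E_1)=O(k_0)$. Choose $k_0=k_0(\Lambda)$ so that $|E_1|\leq\frac12\Lambda$. Then $E(u(t))\leq2\Lambda+O(k_0)|t|$ for as long as $E(u)\leq3\Lambda$. The latter bound therefore persists for a time depending only on $\Lambda$. As $\dt u$ is bounded in $H^{m-2}$, the Arzel\`a--Ascoli theorem gives a subsequence that converges in $C_tH^{m-\frac12}$ as $n\to\infty$. Its limit is the required solution.

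Now let $u_0$ be as in the statement, and iterate this construction forward in time. Either we pass the time $T$, or we obtain a solution on some $[0,T^*)$, $T^*\leq T$, that is bounded in $H^m$ on compact subintervals but not on $[0,T^*)$. Suppose the latter. By \eqref{ap1}, $u$ is bounded in $H^s$ on $[0,T^*)$. If it is bounded by $r'$ in $H^\s$ for some $\s\in[s,m-1]$, apply \eqref{ap3} with $\s$ in place of $s$, starting from a time within $T_\s(r')$ of $T^*$. This shows that $u$ is bounded in $H^{\s+1}$. After finitely many steps, $u$ is bounded in $H^m$, a contradiction. Negative times are treated in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:LWP}}

Let $T=\frac12T_s(r)$, computed with $p=\frac52$, and let $I=[-T,T]$. Like all our constants, $T$ is uniform in $h\geq1$.

\medskip\noindent
\textbf{Uniqueness.} For this part only, we use the preceding results with $s=\frac12$ and an arbitrary $p\in(2,\frac52]$; larger $p$ give smaller classes. Two solutions on a compact interval with the same initial data have the same mass, by Lemma~\ref{LEM:sym}. The set of times at which they agree is closed. It is also relatively open, by Proposition~\ref{PROP:lip} and a translation in time. Hence the two solutions coincide.

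By \eqref{YS}, the class $L^\infty H^{\frac12}\cap L^4W^{\frac12,4}$ is contained in $L^{10}W^{\frac12,p}$ for every such $p$. It contains the solution constructed below. For $\s>\frac12$, Sobolev embedding gives $L^\infty H^\s\subset L^{10}W^{\frac12,p}$ when $p$ is close to $2$. This proves (c). From now on, $p=\frac52$.

\medskip\noindent
\textbf{Existence and continuity.} Let $u_n\in C_IH^s$ be solutions with $\|u_n(0)\|_{H^s}\leq r$ and $u_n(0)\to u_0$ in $H^s$. We claim that $u_n$ converges in $Y_I$ to a solution with data $u_0$.

Let $\phi_N$ be the Fej\'er kernel. The data form a precompact subset of $H^s$, so \eqref{ap2} gives
\[
\sup_n\|u_n-\phi_N*u_n\|_{Y_I}\leq C_0(r)\int_\T\phi_N(a)\sup_n\|\tau_au_n(0)-u_n(0)\|_{H^s}\,da\longrightarrow0
\]
as $N\to\infty$. For fixed $N$, the functions $\phi_N*u_n$ have finitely many Fourier coefficients. These are bounded in $H^1(I)$ by \eqref{ap1} and \eqref{Nbd}, and hence precompact in $C(I)$. It follows that $\{u_n\}$ is precompact in $Y_I$. By \eqref{YS} and \eqref{Nbd}, the map $\NN:Y_I\to L^2_IH^{s-1}$ is continuous, so every limit point is a solution with data $u_0$. By uniqueness there is only one limit point, and the claim follows.

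Applied to the solutions with data $\Pi_nu_0$ from Lemma~\ref{LEM:smooth}, the claim gives existence in $Y_I$. Applied to an arbitrary convergent sequence of data, it gives continuity of the solution map into $Y_I$. Since $Lu=\NN(u)$, estimate \eqref{ext} shows that the solution map is also continuous into $X^{s-1,1}_I$. This proves (a).

\medskip\noindent
\textbf{The gauged variables.} Consider the decomposition \eqref{NF} for any solution $u$ on $I$. We have $z,Lz\in L^2_IH^s$, so $z\in X^{s,1}_I$ by \eqref{ext}. As $4\dl=\frac\eps2$, the other term $\zeta=\be B(u,u,u)$ satisfies
\[
\zeta\in L^2_IH^{s+1-\frac\eps2},\qquad L\zeta=\PP_-\NN(u)-\RR(u)\in L^2_IH^{s-1+\eps},
\]
by \eqref{B1} and \eqref{Nbd}. By \eqref{ext} and H\"older's inequality,
\[
\mathcal E\zeta\in X^{s+1-\frac\eps2,0}\cap X^{s-1+\eps,1}\subset X^{s,b},\qquad
b=\frac{2-\eps}{4-3\eps}>\frac12,
\]
where $\eps=\frac1{20}$. Thus $\PP_-u\in X^{s,b}_I$, and so $w\in X^{s,b}_I$.

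The same conclusion holds for the solution $u^*$. By the definition of $u^*$,
\[
\wt v(t,x)=e^{-i\theta(t)}(\PP_{-,\mathrm{hi}}u^*)(t,-x).
\]
Reflection in $x$ preserves $X^{s,b}_I$. So does multiplication by $e^{-i\theta(t)}$, because a bounded Lipschitz function multiplies $H^b(\R)$ for $0\leq b\leq1$. Hence $\wt v\in X^{s,b}_I$, which proves (b).\qed

\end{document}
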